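\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\runin}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\e}{\varepsilon}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{The $3/16$ spectral gap from pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\runin{Main result.} Let $\cM_g$ be the moduli space of closed oriented hyperbolic surfaces of genus $g$, with its Weil-Petersson probability measure, and let $\lambda_1$ denote the smallest positive eigenvalue of the Laplacian. Mirzakhani showed that $\lambda_1>0.002$ with probability tending to one as $g\to\infty$ \cite{Mir13}. We give a short proof of the following improvement, due independently to Lipnowski and Wright \cite{LW} and to Wu and Xue \cite{WX}.

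\begin{thm}\label{T:main}
For every $\e>0$,
$$\lim_{g\to\infty}\mathbb{P}\left(X\in\cM_g:\ \lambda_1(X)<\tfrac{3}{16}-\e\right)=0.$$
\end{thm}

The proof bounds this probability by $O(g^{-5\e}\log^6 g)$, uniformly in $\e$.

\runin{Idea of the proof.} As in \cite{LW,WX}, we average the Selberg trace formula, and the simple geodesics cancel the eigenvalue $0$. The difficulty is to show that non-simple geodesics are rarer than simple ones by a factor of about $g$. Our contribution is a new treatment of this step.

A non-simple geodesic $\gamma$ contains a simple loop, homotopic to a simple closed geodesic $\alpha$. The rest of $\gamma$ gives an arc from $\alpha$ to itself. This arc may be very complicated, but we never examine its topology. We use only that it is followed by an interval of rays perpendicular to $\alpha$, all of which return to $\alpha$. Counting arcs thus reduces to measuring the set of returning rays.

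Stop each such ray when it first hits $\alpha$ or itself. The stopped ray spans an embedded pair of pants, and the rays spanning a given pair of pants lie in one of the explicit gaps of the McShane-Mirzakhani identity. So all non-simple geodesics are controlled by a single sum over pairs of pants, whose average is of order $1/g$ up to a power of the length.

\runin{Broader significance.} Both original proofs sort geodesics by the subsurface they fill, which can have arbitrary topology. Wu and Xue then prove a counting theorem for filling geodesics on every bordered surface \cite[Theorem 4]{WX}. Lipnowski and Wright instead count geodesics on tangle-free surfaces with a systole bound. To remove the other surfaces they need inclusion-exclusion, and two-sided volume estimates with a growing number of boundary components.

These steps are all absent here. We discard no surfaces, and we integrate only over systems of at most three curves. The resulting bound on non-simple geodesics holds at every length scale.

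\runin{Structure of the proof.} We separate a geometric statement from a spectral one. Throughout, closed geodesics are primitive and implied constants are absolute unless stated otherwise. Let $N_L(X)$ be the number of oriented non-simple closed geodesics on $X$ of length at most $L$. For measurable $F\geq0$, let $F_{\mathrm{s}}(X)$ and $F_{\mathrm{ns}}(X)$ be the sums of $F(\ell(\gamma))$ over the oriented simple and non-simple closed geodesics $\gamma$ respectively, and put
$$I_F=\int_0^\infty F(\ell)\,\frac{4\sinh^2(\ell/2)}{\ell}\,d\ell .$$

\begin{thm}\label{T:Geometric}
Let $g\geq3$. Over $\cM_g$,
\begin{enumerate}
\item the average of $F_{\mathrm{s}}$ is at most $(1+O(1/g))I_F$ for all $F\geq0$, and
\item the average of $N_L$ is $O(L^5e^L/g)$ for all $L\geq1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:Spectral}
Suppose that a probability measure on $\cM_g$ satisfies both conclusions of Theorem \ref{T:Geometric}. Then for $0\leq b\leq\frac12$, the average number of eigenvalues in $(0,\frac14-b^2]$ is
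$$O\left(g^{1-4b}\log^6g\right),$$
with a constant depending only on the constants in those conclusions.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main} from Theorems \ref{T:Geometric} and \ref{T:Spectral}]
We may assume $\e<\frac3{16}$. Take $b^2=\frac1{16}+\e$, so that $4b=\sqrt{1+16\e}\geq1+5\e$, and apply Markov's inequality.
\end{proof}

\runin{Additional context.} The constant $\frac3{16}$ has been raised to the optimal $\frac14$ by Anantharaman and Monk \cite{AM1,AM2}, and with a polynomial rate by Hide, Macera and Thomas \cite{HMT}. Those proofs rest on volume expansions to all orders in $1/g$. We neither use nor recover their results; see \cite{MN} for a survey.

Stopping at the first collision is modeled on the argument of Broder and Shamir for random regular graphs \cite{BS}, where a walk need only be followed until its second coincidence. The intervals of rays in Section \ref{SS:Shadows} are those of Basmajian's identity \cite{Bas}. The pants and gaps in Section \ref{SS:Collision} are due to McShane \cite{McS} and Mirzakhani \cite[Sections 3 and 4]{Mir07}, and we reprove what we need. See \cite{LT} for a related stopping construction and \cite{Par} for identities containing both Basmajian's and McShane's.

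The McShane-Mirzakhani identity was applied to random surfaces in \cite{NWX,HSWX}, to count simple geodesics in four-holed spheres and two-holed tori. The count of figure-eight geodesics in \cite{HSWX} shows that Theorem \ref{T:Geometric}(2) is sharp up to the power of $L$ when $L$ is of order $\log g$. Theorem \ref{T:Geometric}(1) goes back to \cite{MP}. The proof of Theorem \ref{T:Spectral} follows \cite{LW,WX}, and uses a test function that is non-negative on the whole spectrum, as in \cite{MNP,WX}.

\runin{Key tools.} Besides the trace formula and standard hyperbolic geometry, we use three facts. Write $V_{g,n}(x_1,\ldots,x_n)$ for the Weil-Petersson volume of the moduli space of genus $g$ surfaces with geodesic boundary lengths $x_i$. Put $V_{g,n}=V_{g,n}(0,\ldots,0)$ and $V_g=V_{g,0}$. The function $V_{0,3}$ is identically $1$.

The first fact is Mirzakhani's integration formula \cite[Theorem 7.1]{Mir07}; see also \cite[Section 4]{Tour}. Fix an ordered $k$-tuple of disjoint, non-isotopic, essential, unoriented simple closed curves. For measurable $H\geq0$, the sum of $H(\ell(\alpha_1),\ldots,\ell(\alpha_k))$ over its mapping class group orbit has average
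\begin{equation}\label{E:MIF}
\frac{c}{V_g}\int_{\bR_+^k}H(x)\prod_iV_{g_i,n_i}(x^{(i)})\;x_1\cdots x_k\,dx .
\end{equation}
The product is over the components of the cut surface, which have types $(g_i,n_i)$ and boundary lengths $x^{(i)}$. The constant satisfies $0<c\leq1$, and $c=\frac12$ for a single non-separating curve when $g\geq3$.

The second is the upper bound
\begin{equation}\label{E:sinh}
V_{g,n}(x_1,\ldots,x_n)\leq V_{g,n}\prod_{i=1}^n\frac{\sinh(x_i/2)}{x_i/2},
\end{equation}
which comes from the coefficient bound in \cite[Lemma 3.2]{Mir13}; see \cite[Proposition 3.1]{MP} and \cite{NWX}.

The third is \cite[Theorem 1.2]{MZ}: there is $C>0$ such that for each fixed $n$, as $g\to\infty$,
\begin{equation}\label{E:MZ}
V_{g,n}=\frac{C}{\sqrt g}\,(2g-3+n)!\,(4\pi^2)^{2g-3+n}\left(1+O_n(1/g)\right).
\end{equation}
We need \eqref{E:sinh} and \eqref{E:MZ} only for $n\leq3$.

\runin{Organization.} Section \ref{S:Count} bounds $N_L(X)$ on an arbitrary surface by a sum over pairs of pants. Section \ref{S:Geometric} averages this bound, and Section \ref{S:Spectral} applies the trace formula. Appendix \ref{A:Vols} derives three routine consequences of \eqref{E:MZ}.

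\section{Counting geodesics by pairs of pants}\label{S:Count}

Fix a closed oriented hyperbolic surface $X=\Gamma\backslash\bH$ and a number $L\geq1$. For $a>0$, define $D(a)$ and $B(a)$ by
$$e^{D(a)}=\frac{e^L}{\sinh^2(a/2)},\qquad B(a)=2a+2D(a)+2 .$$
Note that $D(a)>0$ forces $a<L+2$.

A \emph{pants in $X$} is a three-holed sphere $P$ that occurs as a component when $X$ is cut along disjoint simple closed geodesics, together with an ordering of its cuffs. Two cuffs are \emph{glued} if they come from the same geodesic of $X$. We exclude orderings in which the first cuff is glued to the third. Writing $a,y,z$ for the cuff lengths in order, set
$$\omega(P)=\begin{cases}
e^{-z/2}\coth(a/2)&\text{if the first cuff is glued to the second,}\\[2pt]
e^{-(y+z)/2}/\sinh(a/2)&\text{otherwise.}
\end{cases}$$
Let $\cP_L(X)$ be the set of pants in $X$ with $D(a)>0$ and $y,z\leq B(a)$. This section proves the following deterministic bound.

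\begin{thm}\label{T:Count}
There is an absolute constant $C$ such that
$$N_L(X)\leq CL^2e^L\sum_{P\in\cP_L(X)}\omega(P).$$
\end{thm}

\subsection{Deleting a loop}
Call a simple closed geodesic \emph{short} if its length is at most $2\arcsinh1$. We use the collar theorem in the following form \cite[Theorems 4.1.1 and 4.1.6]{Buser}.
\begin{itemize}
\item A simple closed geodesic of length $a$ has an embedded collar of half-width $w$, where $\sinh w=1/\sinh(a/2)$. In particular its lifts to $\bH$ are at least $2w$ apart. Disjoint simple closed geodesics have disjoint collars.
\item Short geodesics are pairwise disjoint, and outside their collars the injectivity radius exceeds $\arcsinh1>\frac12$.
\end{itemize}

Call an unoriented simple closed geodesic $\alpha$ of length $a$ \emph{admissible} if $D(a)>0$ and $\alpha$ crosses no short geodesic transversally. Short geodesics are admissible, and they have $D(a)\geq L$.

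For each admissible $\alpha$, choose a lift $\ta\subset\bH$ and a generator $A$ of its stabilizer in $\Gamma$. Let $\cO(\alpha)$ be the set of $\langle A\rangle$-orbits of lifts $\tb$ of $\alpha$ with
$$0<\dist(\ta,\tb)\leq D(a).$$
For $\eta\in\cO(\alpha)$, write $d(\eta)$ for this distance. One can picture $\eta$ as a geodesic arc perpendicular to $\alpha$ at both ends, which is allowed to cross itself and $\alpha$.

\begin{lem}\label{L:Loop}
For every oriented non-simple closed geodesic $\gamma$ of length $\ell\leq L$, there are an admissible $\alpha$, an orbit $\eta\in\cO(\alpha)$, and an element $G\in\Gamma$ representing $\gamma$, such that $G\ta\in\eta$.
\end{lem}

\begin{proof}
Let $G$ represent $\gamma$. Its axis is the only line it preserves, so it preserves no lift of a simple closed geodesic. Since we may conjugate $G$, it suffices to find a simple closed geodesic $\alpha$ crossing no short geodesic, and any lift $\ta$ of it, with $\dist(\ta,G\ta)\leq D(a)$.

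Suppose first that $\gamma$ crosses a short geodesic $\alpha$. Take a lift $\ta$ meeting the axis of $G$ at a point $x$. Then $\dist(\ta,G\ta)\leq\dist(x,Gx)\leq L\leq D(a)$.

Otherwise, take a shortest subarc of $\gamma$ of positive length whose endpoints coincide, and let $u<\ell$ be its length. It is a simple loop, and it is essential because it lifts to a geodesic segment. So it is homotopic to a simple closed geodesic $\alpha$. The loop misses all short geodesics, and hence $\alpha$ crosses none of them.

Lift the loop to a segment from $x$ to $A'x$ on the axis of $G$, where $A'\in\Gamma$, so that $x,A'x,Gx$ occur in this order. The axis $\ta$ of $A'$ is a lift of $\alpha$. With $h=\dist(x,\ta)$, the displacement formula $\sinh(u/2)=\cosh h\,\sinh(a/2)$ gives
$$e^{h}\leq\frac{e^{u/2}}{\sinh(a/2)} .$$
Travelling from $\ta$ to $A'x$, then to $Gx$, and then to $G\ta$, we find
\[\dist(\ta,G\ta)\leq h+(\ell-u)+h\leq \ell-2\log\sinh(a/2)\leq D(a).\qedhere\]
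\end{proof}

The orbit $\eta$ determines $\gamma$ up to winding around $\alpha$, and the next lemma limits the winding.

\begin{lem}\label{L:Twist}
Let $\eta\in\cO(\alpha)$. The elements $G\in\Gamma$ with $G\ta\in\eta$ and translation length at most $L$ lie in at most $8e^{D(a)-d(\eta)}$ conjugacy classes.
\end{lem}

\begin{proof}
Write $D=D(a)$ and $d=d(\eta)$, and fix one such $G$. Any other has the form $A^iGA^{i'}$, which is conjugate to $A^{i+i'}G$. So we count the integers $k$ for which $A^kG$ has translation length at most $L$.

Suppose that $k-j$ and $k+j$ are two such integers, with $k$ and $j\geq0$ integers. In the upper half-plane, normalize so that
$$A=\begin{pmatrix}e^{a/2}&0\\0&e^{-a/2}\end{pmatrix},\qquad A^kG=\begin{pmatrix}p&q\\r&s\end{pmatrix},\qquad ps-qr=1 .$$
Put $m=|p|+|s|=\max(|p+s|,|p-s|)$. Since $A^kG$ is hyperbolic, $m\geq2$. The line $A^kG\ta$ has endpoints $p/r$ and $q/s$ and lies at distance $d$ from the imaginary axis $\ta$. Hence $\cosh d=|ps+qr|=|2ps-1|$, and
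$$e^d\leq4|ps|+2\leq2m^2 .$$
The traces of $A^{k\pm j}G$ are $(p+s)\cosh(ja/2)\pm(p-s)\sinh(ja/2)$. One of them has absolute value at least $m\sinh(ja/2)$, so
$$jm\sinh(a/2)\leq m\sinh(ja/2)\leq2\cosh(L/2)\leq2e^{L/2}.$$
Therefore $j\leq2e^{D/2}/m\leq3e^{(D-d)/2}$. It follows that each parity class contains at most $1+3e^{(D-d)/2}\leq4e^{D-d}$ of the integers being counted.
\end{proof}

\subsection{Shadows}\label{SS:Shadows}
The unit normal vectors to $\alpha$ form two circles of length $a$, and we write $|\cdot|$ for length measure on them. Let $R(\alpha)$ be the set of unit normals whose geodesic ray meets $\alpha$ at some time in $(0,D(a)+1]$.

\begin{lem}\label{L:Shadow}
If $\alpha$ is admissible, then
$$\sum_{\eta\in\cO(\alpha)}e^{-d(\eta)}=O\left(L^2\,|R(\alpha)|\right).$$
\end{lem}

\begin{proof}
Write $D=D(a)$. Let $\tb$ be a line at distance $d>0$ from $\ta$. Consider the ray leaving $\ta$ perpendicularly on the side of $\tb$, at distance $u$ from the foot of the common perpendicular. By trirectangle trigonometry, it meets $\tb$ exactly when $\sinh u\,\sinh d<1$, and does so at the time $\tau$ given by $\tanh\tau=\cosh u\,\tanh d$. Equivalently,
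\begin{equation}\label{E:hit}
\cosh^2\tau=\frac{\cosh^2d}{1-\sinh^2u\,\sinh^2d}.
\end{equation}
If $u\leq e^{-d}$, then $\sinh u\,\sinh d\leq\frac12\sinh1<\frac35$. Thus $\cosh\tau\leq\frac54\cosh d$, and so $\tau\leq d+1$. Call the set of these normals the \emph{shadow} of $\tb$. It is an interval of length $2e^{-d}$.

The group $\langle A\rangle$ acts freely on the lifts of $\alpha$ other than $\ta$. Hence $\sum_\eta2e^{-d(\eta)}$ is the integral, over unit normals $v$ to $\alpha$, of the number of lifts within distance $D$ of $\ta$ whose shadow contains a fixed lift of $v$ to $\ta$. This number is at most the number of times in $(0,D+1]$ at which the ray of $v$ meets $\alpha$. It vanishes off $R(\alpha)$, so it remains to show that there are $O(L^2)$ such times.

If $\alpha$ is short, then successive meetings are at least $2w>1$ apart, while $D=L+2\log\sinh w\leq L+2w$. So there are at most $L+2$ of them.

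If $\alpha$ is not short, then $D<L$. Being admissible, $\alpha$ avoids the collars of the short geodesics, so the injectivity radius exceeds $\frac12$ along $\alpha$. Divide $\alpha$ and the initial segment of the ray into $O(L)$ pieces each, of length at most $\frac12$. If a piece of one meets a piece of the other at $x$, then both lie in the embedded disc of radius $\frac12$ about $x$, and so they meet only once.
\end{proof}

\subsection{The first collision}\label{SS:Collision}
Let $P$ be a pants in $X$. An inward unit normal to the first cuff \emph{escapes} through another cuff if its ray reaches that cuff without meeting itself or $\partial P$ on the way. The \emph{gap} of $P$ is the set of inward unit normals to the first cuff that escape through no cuff, except possibly one glued to the first.

\begin{lem}\label{L:Pants}
If $\alpha$ is admissible, then each $v\in R(\alpha)$ lies in the gap of some $P\in\cP_L(X)$ whose first cuff is $\alpha$.
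\end{lem}

\begin{proof}
Cut $X$ along $\alpha$ to get a possibly disconnected surface $Z$ with boundary circles $\alpha_1$ and $\alpha_2$, where $v$ is based on $\alpha_1$. Follow the ray of $v$ until it first meets itself or $\partial Z$. This gives an arc $c$ of length at most $D(a)+1$. Let $K$ be the union of $c$ and the boundary circles it touches. A regular neighborhood of $K$ is connected and orientable, with Euler characteristic $-1$ and at least two boundary circles. So it is a three-holed sphere.

Now cut $Z$ along $c$. The resulting surface has piecewise geodesic boundary with all interior angles at most $\pi$. Its exterior angles add up to $2\pi$, namely $\pi$ for each end of $c$. By Gauss-Bonnet a hyperbolic disc needs total exterior angle greater than $2\pi$, so no component is a disc.

Since the boundary is convex, each component therefore consists of its convex core together with one annulus for each boundary circle that has corners. Here the core is a subsurface with geodesic boundary or a single simple closed geodesic. Each annulus joins its boundary circle to a simple closed geodesic of smaller length.

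Regluing these annuli along $c$ gives a thickening of $K$ with geodesic boundary, that is, a pants $P$ in $X$ containing $c$. The circles with corners have total length at most $2a+2\ell(c)\leq B(a)$, so all cuffs of $P$ have length at most $B(a)$. List $\alpha_1$ first, and list $\alpha_2$ second if it is a cuff. Then $P\in\cP_L(X)$. The arc $c$ ends on itself, on $\alpha_1$ or on $\alpha_2$, and it touches no other cuff. Hence $v$ lies in the gap of $P$.
\end{proof}

\begin{lem}\label{L:Gap}
The gap of $P$ has measure at most $4\sinh^2(a/2)\,\omega(P)$.
\end{lem}

\begin{proof}
Let $\beta$ be the third cuff, and let $\sigma$ be the length of the seam joining the first cuff to $\beta$. We claim that the normals escaping through $\beta$ have measure at least $2\log\coth(\sigma/2)$.

Cut $P$ along the simple geodesic arc that is perpendicular to the first cuff at both ends. Let $Q$ be the resulting annulus containing $\beta$. It contains the seam, and it meets the first cuff in an arc $J$. Its universal cover is a convex set $\widetilde Q\subset\bH$, in which a lift of the seam joins a lift $\widetilde J$ of $J$ to the line $\tb$ covering $\beta$. Since $\widetilde Q$ has right angles at both ends of $\widetilde J$, the orthogonal projection of $\tb$ to the line through $\widetilde J$ lies in $\widetilde J$. By the criterion preceding \eqref{E:hit}, this projection has length
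$$2\arcsinh(1/\sinh\sigma)=2\log\coth(\sigma/2).$$
The perpendicular from any point of the projection runs to $\tb$ through the interior of $\widetilde Q$. The distance to $\tb$ is invariant under deck transformations and decreases strictly along this segment, so the image of the segment in $Q$ is simple. This proves the claim.

The right-angled hexagon formula \cite[Theorem 2.4.1]{Buser} reads
$$\cosh\sigma\,\sinh\tfrac a2\,\sinh\tfrac z2=\cosh\tfrac y2+\cosh\tfrac a2\,\cosh\tfrac z2 .$$
It shows that $2\log\coth(\sigma/2)$ equals
$$S(y,z)=\log\frac{\cosh\frac y2+\cosh\frac{a+z}2}{\cosh\frac y2+\cosh\frac{a-z}2}
=\log\frac{\cosh\frac{y+z+a}4\,\cosh\frac{a+z-y}4}{\cosh\frac{y+z-a}4\,\cosh\frac{a+y-z}4}.$$
By symmetry, the normals escaping through the second cuff have measure at least $S(z,y)$, and no normal escapes through both. For $t,u\geq0$ put
$$\Phi(t,u)=t-\log\frac{\cosh\frac{u+t}2}{\cosh\frac{u-t}2}=\log\frac{1+e^{t-u}}{1+e^{-t-u}}\leq2e^{-u}\sinh t .$$
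If the first cuff is not glued to the second, then the gap has measure at most
$$a-S(y,z)-S(z,y)=2\Phi\left(\tfrac a2,\tfrac{y+z}2\right)\leq4e^{-(y+z)/2}\sinh\tfrac a2 .$$
If it is, then $y=a$ and the gap has measure at most
\[a-S(a,z)=\Phi\left(a,\tfrac z2\right)\leq4e^{-z/2}\sinh\tfrac a2\,\cosh\tfrac a2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Count}]
Distinct oriented closed geodesics give distinct conjugacy classes in $\Gamma$. So Lemmas \ref{L:Loop}, \ref{L:Twist} and \ref{L:Shadow} yield
$$N_L(X)\leq8\sum_\alpha e^{D(a)}\sum_{\eta\in\cO(\alpha)}e^{-d(\eta)}
=O\left(L^2e^L\sum_\alpha\frac{|R(\alpha)|}{\sinh^2(a/2)}\right),$$
where $\alpha$ runs over the admissible geodesics. By Lemmas \ref{L:Pants} and \ref{L:Gap}, the term of the last sum indexed by $\alpha$ is at most the sum of $4\omega(P)$ over the $P\in\cP_L(X)$ with first cuff $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{T:Geometric}}\label{S:Geometric}

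The decay of the weight $\omega$ cancels the exponential growth in \eqref{E:sinh}.

\begin{lem}\label{L:Average}
For $g\geq3$ and $L\geq1$, the average over $\cM_g$ of $\sum_{P\in\cP_L(X)}\omega(P)$ is $O(L^3/g)$.
\end{lem}

\begin{proof}
All integrals below are over the range where $D(a)>0$ and the remaining variables lie in $(0,B(a)]$. In this range $a<L+2$ and $B(a)=O(L+|\log a|)$. Hence
$$\iint da\,dy=O(L^2),\qquad\iiint da\,dy\,dz=O(L^3).$$
A system of curves bounds $O(1)$ pants, so we may apply \eqref{E:MIF} and \eqref{E:sinh} to the geodesics underlying the cuffs. There are three cases.

\emph{No cuffs are glued.} The complement of $P$ has one, two or three components. The mapping class group orbit is determined by their genera and by which cuffs they contain. By Lemma \ref{L:Vols}(3), the products $\prod V_{g_i,n_i}$, summed over all orbits, total $O(V_g/g)$. So the contribution is at most a constant times
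$$\frac1g\iiint\frac{e^{-(y+z)/2}}{\sinh\frac a2}\,\sinh\tfrac a2\,\sinh\tfrac y2\,\sinh\tfrac z2\;da\,dy\,dz=O(L^3/g).$$

\emph{The second cuff is glued to the third.} Now $P$ closes up to a one-holed torus. There is a single orbit, and $V_{g-1,1}=O(V_g/g)$ by Lemma \ref{L:Vols}(3). The contribution is at most a constant times
$$\frac1g\iint\frac{e^{-y}}{\sinh\frac a2}\;y\,\sinh\tfrac a2\;da\,dy=O(L^2/g).$$

\emph{The first cuff is glued to the second.} Again $P$ closes up to a one-holed torus. Since $a\coth(a/2)\leq a+2=O(L)$, the contribution is at most a constant times
\[\frac1g\iint e^{-z/2}\coth\tfrac a2\cdot a\,\sinh\tfrac z2\;da\,dz=O(L^3/g).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Geometric}]
Part (2) follows from Theorem \ref{T:Count} and Lemma \ref{L:Average}. For part (1), apply \eqref{E:MIF} and \eqref{E:sinh} to each orbit of simple closed curves, counting both orientations. The average of $F_{\mathrm{s}}$ is at most
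$$\frac1{V_g}\left(V_{g-1,2}+2\sum_{i=1}^{g-1}V_{i,1}V_{g-i,1}\right)I_F,$$
which is $(1+O(1/g))I_F$ by parts (1) and (2) of Lemma \ref{L:Vols}.
\end{proof}

\section{Proof of Theorem \ref{T:Spectral}}\label{S:Spectral}

\subsection{The trace formula}
Write the eigenvalues of $X\in\cM_g$ as $\lambda_j=\frac14+r_j^2$, with $r_j\in[0,\infty)\cup i(0,\frac12]$ and $r_0=i/2$. For even $f\in C_c^\infty(\bR)$ with $f\geq0$, put
$$\widehat f(r)=\int_\bR f(x)e^{-irx}\,dx,\qquad F(\ell)=\sum_{k\geq1}\frac{\ell\,f(k\ell)}{2\sinh(k\ell/2)}.$$
Selberg's trace formula \cite[Theorem 9.5.3]{Buser} states that
\begin{equation}\label{E:TF}
\sum_{j\geq0}\widehat f(r_j)=(g-1)\int_\bR\widehat f(r)\,r\tanh(\pi r)\,dr+F_{\mathrm{s}}(X)+F_{\mathrm{ns}}(X).
\end{equation}

\subsection{The trivial eigenvalue}
The next computation, a one-sided form of the one in \cite[Section 5.2]{LW}, matches the simple geodesics with the term $j=0$.

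\begin{lem}\label{L:Cancel}
With $f$ and $F$ as above, $I_F\leq\widehat f(i/2)+\|f\|_1$.
\end{lem}

\begin{proof}
We have
$$I_F=\sum_{k\geq1}2\int_0^\infty f(k\ell)\,\frac{\sinh^2(\ell/2)}{\sinh(k\ell/2)}\,d\ell .$$
The first term is at most $2\int_0^\infty f(\ell)\cosh(\ell/2)\,d\ell=\widehat f(i/2)$. For $k\geq2$ we have $\sinh(k\ell/2)\geq\frac k2\sinh\ell\geq k\sinh^2(\ell/2)$, so the $k$th term is at most $\|f\|_1/k^2$.
\end{proof}

\subsection{The test function}
Fix a smooth even $\varphi\geq0$ supported in $[-\frac12,\frac12]$ with integral $1$, and let $f_0=\varphi*\varphi$. Take $L=4\log g$ and
$$f(x)=f_0(x-L)+2f_0(x)+f_0(x+L),\qquad\widehat f(r)=(2+2\cos Lr)\,\widehat\varphi(r)^2 .$$
Then $f$ is non-negative, bounded independently of $g$, and supported in $[-L-1,L+1]$, with $\|f\|_1=4$. The function $\widehat\varphi$ is real on $\bR$ and at least $1$ on $i\bR$. Hence $\widehat f(r_j)\geq0$ for all $j$, and
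\begin{equation}\label{E:growth}
\widehat f(it)\geq e^{Lt}=g^{4t}\qquad(0\leq t\leq\tfrac12).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:Spectral}]
We average the three terms on the right of \eqref{E:TF}. The first is $O(g)$, because $0\leq\widehat f\leq4\widehat\varphi^{\,2}$ on $\bR$.

Since $\widehat f(i/2)=O(e^{L/2})=O(g^2)$, conclusion (1) of Theorem \ref{T:Geometric} and Lemma \ref{L:Cancel} bound the average of $F_{\mathrm{s}}$ by
$$(1+O(1/g))\left(\widehat f(i/2)+4\right)=\widehat f(i/2)+O(g).$$

Non-simple closed geodesics have length greater than $1$ \cite[Section 4.2]{Buser}. For $\ell\geq1$ we have $F(\ell)=O(\ell e^{-\ell/2})$, and $F$ vanishes beyond $L+1$. Grouping lengths into the intervals $(n-1,n]$ and using conclusion (2), we bound the average of $F_{\mathrm{ns}}$ by a constant times
$$\sum_{2\leq n\leq L+2}ne^{-n/2}\cdot\frac{n^5e^n}{g}=O\left(\frac{L^6e^{L/2}}g\right)=O(g\log^6g).$$

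Subtracting $\widehat f(i/2)$ from both sides of \eqref{E:TF}, we conclude that the average of $\sum_{j\geq1}\widehat f(r_j)$ is $O(g\log^6g)$. Every term of this sum is non-negative, and by \eqref{E:growth} each eigenvalue in $(0,\frac14-b^2]$ contributes at least $g^{4b}$.
\end{proof}

\appendix
\section{Volume sums}\label{A:Vols}

The following estimates are known \cite{Mir13,MP}. We derive them from \eqref{E:MZ} for completeness.

\begin{lem}\label{L:Vols}
For $g\geq3$, with all summation indices positive,
\begin{enumerate}
\item $V_{g-1,2}=(1+O(1/g))V_g$,
\item $\sum_{i+j=g}V_{i,1}V_{j,1}=O(V_g/g)$, and
\item each of the following is $O(V_g/g)$:
$$V_{g-1,1},\qquad V_{g-2,3},\qquad\sum_{i+j=g-1}V_{i,1}V_{j,2},\qquad\sum_{i+j+k=g}V_{i,1}V_{j,1}V_{k,1}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from \eqref{E:MZ}. For $m\geq1$ let $v_m=(4\pi^2)^m(m-1)!/\sqrt m$. By \eqref{E:MZ}, the ratio $V_{h,n}/v_{2h-2+n}$ lies between two positive absolute constants when $n\leq3$. For $m\geq2$ we have $v_{m-1}=O(v_m/m)$, and
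$$\sum_{i=1}^{m-1}\frac{v_iv_{m-i}}{v_m}=\frac1{m-1}\sum_{i=1}^{m-1}\sqrt{\frac m{i(m-i)}}\binom{m-2}{i-1}^{-1}=O(1/m).$$
Indeed, the square roots are at most $\sqrt2$, and the reciprocals of the entries in a row of Pascal's triangle add up to at most $3$.

Taking $m=2g-2$ gives (2). In each product in (3), the values of $2h-2+n$ add up to $2g-3$. Applying the displayed bound at most twice shows that each quantity in (3) is $O(v_{2g-3})=O(V_g/g)$.
\end{proof}

\end{document}
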